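\documentclass{amsart}
\usepackage[top=2.8cm,left=2.8cm,right=2.8cm,bottom=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\ho}{\mathfrak{h}^{o}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pr}{\mathrm{pr}}
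\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Denominators of birational Chow--K\"unneth decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a fine moduli space of sheaves on a $K3$ surface has the same integral birational motive as the Hilbert scheme of points of the same dimension. It therefore has an integral birational Chow--K\"unneth decomposition. On a very general polarized $K3$ surface the converse holds, and we determine exactly which primes must be inverted for each smooth projective moduli space. We also give negative answers to M.~Shen's two questions: there is no integral decomposition on a very general principally polarized abelian variety of dimension at least $4$, nor on a very general polarized variety of $K3^{[n]}$-type whose polarization has divisibility different from $2n-2$. Finally, the Fano surface of a cubic threefold has such a decomposition if and only if the cubic has a decomposition of the diagonal.
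\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex variety and let $\ho(X)$ be its birational motive in the sense of Kahn and Sujatha \cite{KS}. Its endomorphism ring $\CH_0(X_{\C(X)})$ acts on the holomorphic forms of $X$. Let $\Lambda$ be a subring of $\Q$. Following Shen \cite{Sh}, a \emph{birational Chow--K\"unneth decomposition} with coefficients in $\Lambda$ is an expression
\[
\delta_X=\varpi^0+\varpi^1+\cdots+\varpi^{\dim X}\quad\text{in }\CH_0(X_{\C(X)})\otimes\Lambda
\]
of the identity as a sum of orthogonal idempotents, where $\varpi^i$ acts on forms as the projector onto $\HH^{i,0}(X)$. It is \emph{integral} if $\Lambda=\Z$. Murre's conjecture predicts existence for $\Lambda=\Q$, so the problem is to find the denominators that are needed.

Shen constructed integral decompositions for Jacobians, for the Hilbert schemes $S^{[n]}$ of a $K3$ surface, and for the variety of lines on a cubic threefold or fourfold that has a decomposition of the diagonal. He asked whether they exist on a generic principally polarized abelian variety of dimension at least $4$, and on a generic variety of $K3^{[n]}$-type.

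Our main theorem extends his result on $S^{[n]}$ to all moduli spaces, with optimal denominators. Let $S$ be a projective $K3$ surface and let $v$ be a primitive Mukai vector with $v^2=2n-2\geq2$. Let $M(v)$ be the $2n$-dimensional moduli space of stable sheaves for a generic polarization, or of stable objects for a generic stability condition in Bridgeland's component $\Stab^\dagger(S)$. Put
\[
d(v)=\gcd\{(v,w): w\text{ an algebraic Mukai vector}\}.
\]
The moduli space is \emph{fine} when $d(v)=1$. We prove the following.

\begin{enumerate}
\item For every $S$ and $v$ there is an isomorphism $\ho(M(v))\cong\ho(S^{[n]})$ with coefficients in $\Z[1/d(v)]$. In particular every fine moduli space has an integral birational Chow--K\"unneth decomposition. (Theorem \ref{thm moduli})
\item If $S$ is a very general polarized $K3$ surface of any degree, then $M(v)$ has a birational Chow--K\"unneth decomposition with coefficients in $\Lambda$ if and only if $d(v)$ is invertible in $\Lambda$. (Corollary \ref{cor sharp})
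\item On a very general primitively polarized variety $(X,h)$ of $K3^{[n]}$-type, a birational Chow--K\"unneth decomposition requires inverting $(2n-2)/\mathrm{div}(h)$. (Corollary \ref{cor generic})
\item A direct factor of a product of Jacobians has an integral decomposition, and the converse holds up to an isogeny of odd degree. A very general principally polarized abelian variety of dimension at least $4$ has none. (Theorem \ref{thm ab} and Corollary \ref{cor ab})
\item The Fano surface of a smooth cubic threefold has an integral decomposition if and only if the cubic has a Chow-theoretical decomposition of the diagonal. (Theorem \ref{thm cubic})
\end{enumerate}

With rational coefficients, the isomorphism in (1) is due to Vial \cite[Theorem 3.1]{Vi}, who builds on work of O'Grady and of Marian and Zhao \cite{MZ}. The integral statement requires control of torsion zero-cycles over function fields. We realize $\ho(M(v))$ as a direct summand of $\ho(S^{[N]})$ for a large $N$, and we show that its projector is triangular with respect to Shen's decomposition. The tools are Markman's formula for the diagonal \cite{Ma1}, a version with Galois descent of the recursion of Ellingsrud, G\"ottsche and Lehn \cite{EGL}, and an integral wall-crossing identity. The last one uses Mochizuki's master spaces with flags \cite{Mo} and the vanishing of wall terms familiar from reduced enumerative theories; see for instance \cite{Th}. For intersection numbers, a much stronger universality was proved by Oberdieck \cite{Ob}.

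The obstruction in (2) and (3) comes from Steenrod operations, whose use for algebraic cycles goes back to Atiyah and Hirzebruch \cite{AH}. The relation between K\"unneth projectors, minimal classes and direct factors of Jacobians was studied by Voisin \cite{Vo2} and by Beckmann and de Gaay Fortman \cite{BGF}. Our non-existence statements for abelian varieties and Fano surfaces rest on the theorems of Engel, de Gaay Fortman and Schreieder \cite{EGFS}.

Two cases are not settled here. The first is that of very general polarized varieties with $\mathrm{div}(h)=2n-2$. It includes the variety of lines on a very general cubic fourfold, where non-existence would imply that the cubic is not stably rational \cite[Theorem 8.1]{Sh}. The second is the converse in (4) at odd primes.

\section{Zero-cycles and tautological classes}

This section collects the formal tools. The letter $K$ denotes a field containing $\C$, and Chow groups have coefficients in $\Lambda$.

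A morphism $\ho(X)\to\ho(Y)$ is an element of $\CH_0(Y_{\C(X)})$. Any spreading of it to $X\times Y$ induces maps $\CH_0(X_K)\to\CH_0(Y_K)$, which do not depend on the spreading. The morphism is recovered as the image of the generic point. We compose morphisms as maps on zero-cycles, and we write $\Gamma^*$ for the contravariant action of a spreading $\Gamma$ on cohomology.

\begin{lem}\label{lem triangular}
Let $\{\varpi^k\}$ be a birational Chow--K\"unneth decomposition of $X$. Let $\pi$ be an idempotent of $\ho(X)$ with $\varpi^j\pi\varpi^k=0$ for all $j<k$. Then the $\varpi^k\pi\varpi^k$ are idempotents, and $\im\pi\cong\bigoplus_k\im(\varpi^k\pi\varpi^k)$. In particular, if $\im\pi\cong\ho(Y)$, then $Y$ has a birational Chow--K\"unneth decomposition.
\end{lem}

\begin{proof}
The endomorphisms $x$ with $\varpi^jx\varpi^k=0$ for $j<k$ form a ring. On this ring $x\mapsto x_0=\sum\varpi^kx\varpi^k$ is a homomorphism with nilpotent kernel. Hence $\pi_0$ is idempotent and $g=\pi_0\pi+(1-\pi_0)(1-\pi)$ is a unit with $g\pi=\pi_0g$. The $k$-th summand of $\im\pi_0$ carries forms of degree $k$ only. Summands with $k>\dim Y$ carry no forms and can be added to any other summand.
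\end{proof}

Let $\cE$ be a family of objects on the $K3$ surface $S$ parametrized by $B$, and let $U\in K_0(S\times Y)$. We write $\la U,\cE\ra\in K^0(B\times Y)$ for the class of the relative $R\Hom$ along $S$. By Serre duality its dual is $\la\cE,U\ra$.

Let $M=M_H(v)$ be a smooth projective moduli space of stable sheaves of dimension $2n$, and assume that $d=d(v)$ is invertible in $\Lambda$. Fix $U_0\in K_0(S)$ with $\chi(U_0,v)=d$. For a family $\cE$ of class $v$ put $\eta=\frac1d c_1\la U_0,\cE\ra$. Define $\tilde c_k(\pm\la U,\cE\ra)$ by the usual formula for the $k$-th Chern class of $\pm\la U,\cE\ra$ twisted by a line bundle of class $-\eta$. These classes do not change when $\cE$ is twisted by a line bundle from $B$.

They also make sense on $M$ itself. There is a Brauer--Severi scheme $\rho:P\to M$, say of relative dimension $m$, which carries a universal sheaf $\cE$ restricting to $\cO(1)\boxtimes E$ on the fibre over $E$; see \cite[\S3]{Ma1}. We have $\rho_*\eta^m=1$, and we define $\tilde c_k$ on $M\times Y$ to be $\rho_*(\eta^m\tilde c_k)$. If $\varphi:B\to M$ is given by a family $\cE_B$, then $\varphi^*\tilde c_k$ is the corresponding class of $\cE_B$. Indeed, on $B\times_MP$ the two families differ by a line bundle.

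\begin{lem}[Markman]\label{lem markman}
If $E$ is a stable sheaf of class $v$ on $S_K$, then $\tilde c_{2n}(-\la E,\cE\ra)=[E]$ in $\CH_0(M_K)$. If $M$ carries a universal sheaf $\cE$, then $c_{2n}(-\la\cE,\cE\ra)\in\CH^{2n}(M\times M)$ is the class of the diagonal.
\end{lem}

\begin{proof}
The second statement is \cite[Theorem 1]{Ma1}. It is deduced from \cite[Lemma 4]{Ma1}, whose proof by the excess Porteous formula is valid in integral Chow groups; see also \cite{Ma2,MZ}. Applied on $P_K$ to $-\la E,\cE\ra$, that lemma gives $c_{2n}=[\rho^{-1}(E)]$ and $c_{2n-1}=0$. The rank is $2n-2$, so twisting changes $c_{2n}$ only by a multiple of $c_{2n-1}$. This gives the first statement.
\end{proof}

We shall use Chern classes indexed by points that are permuted by a Galois group. Let $B$ be a quasi-projective $K$-scheme and let $\xi$ be a finite reduced $K$-scheme with geometric points $x_i$. A class $W\in K^0(B\times\xi)$ has geometric components $W_i$.

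\begin{lem}\label{lem descent}
A polynomial in the symbols $c_k(W_i)$ that is invariant under the Galois action on the indices has a canonical value as an operator on $\CH_*(B)$. Evaluation is compatible with products, pull-backs, field extensions and traces. The usual formulas for Chern classes of sums, duals and tensor products hold for these values, as do those for push-forward along products of projective bundles.
\end{lem}

\begin{proof}
A vector bundle on $B\times\xi$ is a torsor on $B$ under a Weil restriction of general linear groups. The classifying space of this group is approximated by Weil restrictions of Grassmannians. These are filtered by affine spaces over finite extensions of $K$, namely the Galois orbits of products of Schubert cells. Hence their Chow ring is the invariant subring of the geometric Chow ring. The same holds for flag varieties. Thus invariant polynomials define characteristic classes. Each asserted identity is pulled back from one of these varieties, where it can be checked over $\bar K$. The Whitney formula extends the definition to $K^0$.
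\end{proof}

\section{Hecke correspondences and the Hilbert scheme}

In this section we describe the tautological zero-cycles on $S^{[N]}$ over an arbitrary field $K$.

Fix $r\geq1$, $L\in\NS(S)$, integers $s$ and $k\geq1$, and a polarization $H$. Assume that every $\mu$-semistable sheaf with Mukai vector $(r,L,s')$, $s'\geq s-k$, is $\mu$-stable. Put $M_+=M_H(r,L,s)$ and $M_-=M_H(r,L,s-k)$, and assume that $M_-$ has a universal sheaf $\cF$. Let $\zeta\subset S_K$ be a reduced subscheme with geometric points $x_1,\dots,x_k$. Let $Q$ be the $K$-scheme of inclusions $F\subset E$ with $F\in M_-$, $E\in M_+$ and $E/F\cong\cO_\zeta$. It has projections $\varphi:Q\to M_{+,K}$ and $\psi:Q\to M_{-,K}$, and a universal sequence
\[
0\to\psi^*\cF\to\cE_Q\to\textstyle\bigoplus_i\cL_i\boxtimes\cO_{x_i}\to0 .
\]
Put $h_i=c_1(\cL_i)$. For a class $U$ on $S$, defined over any extension of $K$, we get
\begin{equation}\label{eq hecke}
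\la U,\cE_Q\ra=\psi^*\la U,\cF\ra+\mathrm{rk}(U)\textstyle\sum_i\cL_i .
\end{equation}

\begin{lem}\label{lem hecke}
The following statements hold, the last two in the sense of Lemma \ref{lem descent}.
\begin{enumerate}[(i)]
\item $Q$ has pure dimension $\dim M_++k(r-1)$, and the general geometric fibre of $\varphi$ is $(\PP^{r-1})^k$.
\item $\psi_*\big(\prod_i(-h_i)^{j_i}\cap[Q]\big)=\prod_ic_{r+1+j_i}\la\cO_{x_i},\cF\ra$ for all $j_i\geq0$.
\item If $\cE_Q=\varphi^*\cE$ for a universal sheaf $\cE$ on $M_+$, then $\varphi_*\big(\prod_ih_i^{j_i}\cap[Q]\big)$ is a universal polynomial in the Chern classes of the $\la\cO_{x_i},\cE\ra$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the two standard presentations of a Hecke correspondence; see \cite[\S2]{Ne} and \cite{EGL}. The derived restriction of $\cF$ to $x_i$ is a complex of vector bundles $A_i\to B_i$ with $\mathrm{rk}\,B_i-\mathrm{rk}\,A_i=r$. Its class is $\la\cO_{x_i},\cF\ra$, and its kernel at $F$ is $\Ext^1(\cO_{x_i},F)$. In the product of the bundles of lines in the $A_i$, the scheme $Q$ is the zero scheme of the maps $\cL_i=\cO(-1)\to B_i$. Similarly, locally on $M_+$, it is the product of the projectivizations of the sheaves $\cE|_{x_i}$, which is again a zero scheme in a product of projective bundles. In both presentations the expected dimension is the one in (i). So (ii) and (iii) follow from (i) and the projective bundle formula.

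To prove (i), consider the sheaves $E$ for which $E^{\vee\vee}/E$ has length $l_i$ at $x_i$. Their double duals at these points move in a space of dimension $\dim M_+-2r\sum l_i$. The punctual Quot scheme of length $l>0$ has dimension $rl-1$ by \cite{EL}. So these $E$ form a locus of codimension at least $\sum_{l_i>0}(rl_i+1)$. Such an $E$ needs at most $r+l_i$ generators at $x_i$, so $\varphi^{-1}(E)$ has dimension at most $k(r-1)+\sum l_i$. The strata with $\sum l_i>0$ therefore have less than the expected dimension.
\end{proof}

Let $S^{(m)}$ be the symmetric product. The reduced fibres of $S^{[m]}\to S^{(m)}$ are products of Weil restrictions of punctual Hilbert schemes. The latter are connected and have affine cell decompositions, so these fibres are universally $\CH_0$-trivial. By \cite[Proposition 1.8]{CTP},
\[
\CH_0(S^{[m]}_K)=\CH_0(S^{(m)}_K).
\]
Fix a point $o\in S(\C)$ representing the Beauville--Voisin class. Introduce a variable $t_x$ for each $x\in S(\bar K)\setminus\{o\}$ and put $t_o=0$. The rule
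\[
x_1+\cdots+x_m\longmapsto(1+t_{x_1})\cdots(1+t_{x_m})
\]
identifies the zero-cycles on $S^{(m)}_K$ with the Galois-invariant polynomials of degree at most $m$.

Let $F$ be a polynomial of degree at most $m'$ in variables $t_1,\dots,t_m$ and $t_c$, $c\in S(\C)$, which is symmetric in $t_1,\dots,t_m$. It defines a family of zero-cycles on $S^{(m')}$ parametrized by $S^{[m]}$. The resulting morphism $\ho(S^{[m]})\to\ho(S^{[m']})$ sends every subscheme with cycle $\sum x_i$ to $F(t_{x_1},\dots,t_{x_m})$. We call such morphisms \emph{polynomial}. The projector $\varpi^{2k}$ of \cite[Theorem 5.6]{Sh} is given by the $k$-th elementary symmetric function. In other words, it extracts the homogeneous part of degree $k$ of a polynomial.

\begin{lem}\label{lem polynomial}
Let $n\leq N$ and let $\pi$ be a polynomial idempotent of $\ho(S^{[N]})$ that is nonzero on $\HH^{2k,0}$ exactly for $0\leq k\leq n$. Then $\im\pi\cong\ho(S^{[n]})$.
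\end{lem}

\begin{proof}
Let $F$ define $\pi$. By inclusion and exclusion, $\pi(t_{x_1}\cdots t_{x_k})$ is obtained from those monomials of $F$ that involve each of $t_1,\dots,t_k$ and none of $t_{k+1},\dots,t_N$. It is therefore $m_kt_{x_1}\cdots t_{x_k}$ plus terms of higher degree, for some $m_k\in\Lambda$. Thus $\varpi^{2j}\pi\varpi^{2k}=0$ for $j<k$, and $\varpi^{2k}\pi\varpi^{2k}=m_k\varpi^{2k}$. The action on $\HH^{2k,0}$ shows that $m_k=1$ for $k\leq n$ and $m_k=0$ otherwise. By Lemma \ref{lem triangular}, $\im\pi$ is isomorphic to the image of $\sum_{k\leq n}\varpi^{2k}$. Inclusion of the polynomials of degree at most $n$, and truncation in degree $n$, identify this image with $\ho(S^{[n]})$.
\end{proof}

\begin{prop}\label{prop taut}
Let $\cI$ be the universal ideal sheaf on $S^{[m]}\times S$ and let $\xi\subset S_K$ be a finite reduced subscheme with geometric points $x_i$. Let $z\in\CH_0(S^{[m]}_K)$ be a Galois-invariant polynomial in the Chern classes of the $W_i=\la\cO_{x_i},\cI\ra$ and of classes $\la U,\cI\ra$ with $U\in K_0(S)$. Then $z$ is represented by a Galois-invariant polynomial in the $t_{x_i}$ and the $t_c$, $c\in S(\C)$.
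\end{prop}

\begin{proof}
We use induction on $m$, for all $K$ at once; the case $m=0$ is trivial. An invariant polynomial is a combination of orbit sums of monomials, and an orbit sum is the trace of a monomial from its field of definition. So we may assume that $z$ is an invariant monomial. If it involves no $W_i$, then it is defined over $\C$ and we are done.

The class $W_i$ has rank one and $c_1(W_i)=0$. So we may assume that $z=z'\prod_{i\in J}c_j(W_i)$, where $j\geq2$, the set $J$ is a Galois orbit, and $z'$ is an invariant monomial. Apply Lemma \ref{lem hecke} with $M_-=S^{[m]}$, $M_+=S^{[m-|J|]}$ and $\zeta=\{x_i\}_{i\in J}$. Part (ii) gives
\[
z=\psi_*y,\qquad y=\psi^*z'\cdot\prod_{i\in J}(-h_i)^{j-2}\cap[Q].
\]
If $|J|>m$, then $Q$ is empty and $z=0$. Otherwise, by \eqref{eq hecke} and part (iii), $\varphi_*y$ is a zero-cycle on $S^{[m-|J|]}_K$ to which the induction hypothesis applies. On symmetric products, $\psi$ is $\varphi$ followed by the addition of $\zeta$. Hence $z=\prod_{i\in J}(1+t_{x_i})\cdot\varphi_*y$.
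\end{proof}

\section{Wall-crossing with integral coefficients}

In this section we show that push-forwards of tautological classes do not depend on the stability condition.

Let $u$ be a Mukai vector with $u^2>0$, and let $U_1\in K_0(S)$ satisfy $\chi(U_1,u)=1$. For a $u$-generic $\sigma\in\Stab^\dagger(S)$, let $\cF_\sigma$ be the universal family on $M_\sigma(u)$ for which $\det\la U_1,\cF_\sigma\ra$ is trivial.

\begin{prop}\label{prop wall}
Let $Y$ be a smooth projective $K$-variety. Let $f(\cF_\sigma)$ be a fixed polynomial, with coefficients in $\CH^*(Y)$, in the Chern classes of $\la U,\cF_\sigma\ra$ for finitely many $U\in K_0(S\times Y)$. Then
\[
\pr_{Y*}\big(f(\cF_\sigma)\cap[M_\sigma(u)\times Y]\big)\in\CH_*(Y)
\]
is independent of $\sigma$.
\end{prop}

\begin{proof}
We may take $\Lambda=\Z$. It suffices to compare $\sigma_+$ and $\sigma_-$ on the two sides of a very general point $\sigma_0$ of a wall. Let $\cP$ be the abelian category of $\sigma_0$-semistable objects of the phase of $u$. Their classes lie in a hyperbolic lattice $\cH$ of rank two \cite[\S5]{BM2}. Choose a nonzero linear form $\theta:\cH\to\Z$ with $\theta(u)=0$. With a suitable sign, the $\sigma_\pm$-stable objects of class $u$ are those $E\in\cP$ with $\pm\theta(E')<0$ for all nonzero proper subobjects $E'$.

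The stack of objects of $\cP$ of a given class $w$ is of finite type and has a proper good moduli space $M_0(w)$ \cite[\S7]{AHH}. Let $\mathfrak M$ be the stack of objects $E\in\cP$ of class $u$ with a trivialization of $\det\la U_1,E\ra$. This removes the scalar automorphisms. The stack $\mathfrak M$ has good moduli space $M_0(u)$, and its universal family $\cF$ extends both $\cF_{\sigma_\pm}$. Let $\Sigma$ be the finite set of classes of stable factors of its objects.

\smallskip
\emph{Step 1: an auxiliary object.} The category $\cP$ has at most two stable spherical objects, and the classes that pair positively with them form a nonempty open subcone of the positive cone of $\cH$ \cite[\S6]{BM2}. Choose a large class $a$ well inside this subcone such that $a$ and all $a+w$, $w\in\Sigma$, are primitive, and such that $a$ is not proportional to any $w\in\Sigma$. Then $(a,w)>0$ for $w\in\Sigma$. Moreover $a$ pairs positively with all effective spherical classes, and no isotropic class of $\cH$ has pairing $1$ with $a$. By \cite[Theorem 5.7]{BM2} there is a stable object $A\in\cP$ of class $a$.

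If $E\in\cP$ has all its stable factors in $\Sigma$, then $\Ext^i(A,E)=0$ for $i\neq1$. So on such objects $V(E)=\Ext^1(A,E)$ is an exact functor, and $V(E)\neq0$ for $E\neq0$.

\smallskip
\emph{Step 2: $M_0(u)$ is projective.} General projectivity criteria are given in \cite{NTT}; here is a direct argument. Let $\ell$ be the Bayer--Macr\`i divisor class of $\sigma_0$. We may assume that it is rational, since a small motion of $\sigma_0$ along the wall changes none of the finitely many stacks under consideration. It descends to the good moduli spaces and is additive under direct sums. The direct sum maps are finite. So it suffices to show that $\ell$ is ample on the closure $Z$ of the stable locus in $M_0(w)$, for $w\in\Sigma$.

A nonsplit extension of $A$ by a stable object of class $w$ exists, and it is stable for a condition $\sigma'$ on one side of the wall. Hence the finite map $E\mapsto E\oplus A$ sends $Z$ into the image of $M_{\sigma'}(a+w)\to M_0(a+w)$. On $M_{\sigma'}(a+w)$ the class $\ell$ is semiample, and it has degree zero exactly on the curves contracted by this map \cite[Theorems 1.1 and 1.4]{BM1}. So $\ell$ is ample on the image, and hence on $Z$.

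\smallskip
\emph{Step 3: flags.} Let $m=(a,u)$ and let $\mathfrak F\to\mathfrak M$ be the bundle of complete flags $V_1\subset\cdots\subset V_m=V(E)$, with line bundles $\gr_i=V_i/V_{i-1}$. For a subobject $E'\subset E$, let $I(E')$ be the set of indices $i$ at which $V(E')\cap V_i$ jumps. Choose general rational numbers $\epsilon_1>\cdots>\epsilon_m$ with sum zero, and for $t\in\Q$ put
\[
\Theta_t(E')=t\,\theta(E')+\sum_{i\in I(E')}\epsilon_i .
\]
Call a flagged object $t$-semistable if $\Theta_t\leq0$ on all subobjects. One-parameter degenerations in $\mathfrak M$ are filtrations in $\cP$. Therefore this is the Hilbert--Mumford condition for the $\Q$-line bundle
\[
L_t=\det\la U_\theta,\cF\ra^{-t}\otimes\textstyle\bigotimes_i\gr_i^{-\epsilon_i},
\]
where $U_\theta\in K_0(S)_\Q$ satisfies $\chi(U_\theta,-)=\theta$ on $\cH$. This bundle is ample relative to $\mathfrak M$. By geometric invariant theory relative to $M_0(u)$ (see \cite{Al}), the semistable locus has a projective quotient $X_t$. For $\pm t\gg0$ it is the flag bundle over $M_{\sigma_\pm}(u)$.

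The pair $(\theta(E'),I(E'))$ takes finitely many values. Since $\epsilon$ is general, strictly semistable objects occur for only finitely many values $t_0$. For each such $t_0$, the nonzero proper subobjects with $\Theta_{t_0}=0$ have just two possible \emph{types}, $(\theta_0,I)$ and $(-\theta_0,I^c)$. A strictly semistable flagged object therefore has two stable factors $E_1$ and $E_2$, one of each type. Its automorphism group in $\mathfrak F$ is $\Gm$ if it splits, and is trivial otherwise. Let $X_\pm$ be the quotients for $t$ slightly larger and slightly smaller than $t_0$.

\smallskip
\emph{Step 4: the master space.} Choose $i\in I$ and $j\notin I$, and consider the $\PP^1$-bundle $\PP(\gr_i\oplus\gr_j)$ over the $t_0$-semistable locus. Polarize it by $L_{t_0}$ plus a small multiple of the relative anticanonical class. The degenerations attached to the two types act on $\gr_i\otimes\gr_j^{-1}$ with weights $1$ and $-1$. So the semistable locus is obtained by deleting the zero section over the objects with a subobject of one type, and the infinity section over those with a subobject of the other type. All remaining points are stable and have no automorphisms. They form a projective scheme $\MM$, which is smooth over $\mathfrak M$.

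Let $\Gm$ scale the fibres of the $\PP^1$-bundle. The fixed locus in $\MM$ is $X_+\sqcup X_-\sqcup B$. Here $X_\pm$ are what remains of the two sections, and $B$ parametrizes the split objects $E_1\oplus E_2$. Outside the fixed locus the action is free.

Give $\mathfrak M$ the derived structure of the stack of complexes with fixed determinant \cite{STV}. It is quasi-smooth, with obstruction space the trace-free part $\Ext^2(E,E)_0$, and it is smooth along $M_{\sigma_\pm}(u)$. This gives perfect obstruction theories on the $X_t$ for general $t$, and an equivariant one on $\MM$, with the same obstruction spaces. On $B$ the fixed part of the obstruction space is the kernel of
\[
\mathrm{tr}+\mathrm{tr}:\Ext^2(E_1,E_1)\oplus\Ext^2(E_2,E_2)\to\HH^2(\cO_S).
\]
The trace on the first summand is a surjective cosection. By \cite{KL} the intrinsic normal cone is supported in its kernel, so $[B]^\vir=0$.

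\smallskip
\emph{Step 5: localization.} Let $\tau$ be the equivariant parameter and let $\iota$ be the inclusion of the fixed locus. We check that the virtual localization formula requires inverting only $\tau$. The virtual normal bundle has weights $\pm1$. As $\MM$ is projective, it is represented by a complex $N_0\to N_1$ of vector bundles with weights $\pm1$. Their Euler classes become invertible when $\tau$ is inverted. Since the action is free outside the fixed locus, $\tau^k[\MM]^\vir=\iota_*y$ for some $k$ and $y$. The virtual pull-back $\iota^!$ of \cite[\S3]{CKL} satisfies
\[
\iota^!\iota_*y=e(N_0)\cap y,\qquad\iota^![\MM]^\vir=e(N_1)\cap[\MM^{\Gm}]^\vir .
\]
These are the self-intersection formula and the functoriality of virtual pull-backs, and for schemes both hold with integral coefficients. After changing the sign of $\tau$ if necessary, we obtain
\[
[\MM]^\vir=\iota_*\left(\frac{[X_+]^\vir}{\tau+c_+}+\frac{[X_-]^\vir}{-\tau+c_-}\right)\quad\text{in }\CH_*^{\Gm}(\MM)[\tau^{-1}],
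\]
where $c_\pm$ are divisor classes on $X_\pm$.

Put $\omega=\prod_ic_1(\gr_i^{-1})^{m-i}$. Take the product of the last identity with $Y$, apply $\omega f(\cF)$, and push forward to $Y$. The left side becomes a polynomial in $\tau$. The restriction of $\omega f(\cF)$ to $X_\pm\times Y$ does not involve $\tau$. So the coefficient of $\tau^{-1}$ gives
\[
\pr_{Y*}\big(\omega f(\cF)\cap([X_+]^\vir\times[Y])\big)=\pr_{Y*}\big(\omega f(\cF)\cap([X_-]^\vir\times[Y])\big).
\]
This class is thus the same for $t\gg0$ and for $t\ll0$. In these two ranges the virtual class is the fundamental class of a flag bundle, and $\omega$ has degree one on the fibres. The proposition follows.
\end{proof}

\section{Moduli spaces of sheaves on a $K3$ surface}

In this section we prove the existence half of the main theorem.

\begin{thm}\label{thm moduli}
Let $S$ be a projective $K3$ surface and let $v$ be a primitive Mukai vector with $v^2=2n-2\geq2$. Then $\ho(M(v))\cong\ho(S^{[n]})$ with coefficients in $\Lambda=\Z[1/d(v)]$. In particular $M(v)$ has a birational Chow--K\"unneth decomposition with these coefficients.
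\end{thm}

\begin{proof}
\emph{Step 1: choice of a birational model.} By \cite[Corollary 1.3]{BM2}, the birational class of $M(v)$ depends only on the orbit of $v$ under Hodge isometries of the Mukai lattice. So does $d(v)$. We use the isometry $-1$, twists by line bundles, and the spherical twist $T_{\cO}$, which acts by $(r,L,s)\mapsto(-s,L,-r)$.

We first arrange that $r\neq0$, and write $(r,L)=m(r',L')$ with $(r',L')$ primitive. Choose $D\in\NS(S)$ such that no prime factor of $v^2$ divides $L'+r'D$, and such that the twisted vector $(r,L_D,s_D)$ has $s_D\neq0$. A prime dividing $L_D=m(L'+r'D)$ and $s_D$ would divide $v^2$, hence $m$, hence the whole vector. So $(s_D,L_D)$ is primitive. Now apply $\pm T_\cO$ and twist by a sufficiently ample line bundle. We may thus assume that $v=(r,L,s)$ with $r>0$, $s\geq0$ and $(r,L)$ primitive.

Put $u=(r,L,-1)$ and $2N-2=u^2$. For a general polarization $H$, the stability assumption of Lemma \ref{lem hecke} holds for
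\[
M=M_+=M_H(v),\qquad M'=M_-=M_H(u).
\]
Let $\zeta\subset S$ consist of $s+1$ distinct complex points.

The equivalence $\Phi=T_\cO\circ(-\otimes L)$ sends $(1,0,1-N)$ to $u$ and preserves $\Stab^\dagger(S)$. Gieseker moduli spaces are Bridgeland moduli spaces \cite[\S14]{Br}. Hence both $M'$ with its universal sheaf $\cF$, and $S^{[N]}$ with the family $\cG=\Phi(\cI)$, are of the form $(M_\sigma(u),\cF_\sigma)$. Here we normalize by $U_1=\Phi(\cO_o)$; the family $\cG$ is already normalized.

\smallskip
\emph{Step 2: three correspondences.} On the Hecke correspondence $Q$ put $\kappa=\prod_i(h_i-\eta)^{r-1}$, where $\eta=\frac1{d(v)}c_1\la U_0,\cE_Q\ra$. The class $h_i-\eta$ restricts to the $i$-th hyperplane class on a general fibre of $\varphi$. Therefore $\varphi_*(\kappa\cap[Q])=[M]$. Define
\begin{align*}
\alpha&:\ho(M)\to\ho(M'), & y&\mapsto\psi_*(\kappa\cdot\varphi^*y\cap[Q]),\\
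\gamma&:\ho(M')\to\ho(S^{[N]}), & F&\mapsto c_{2N}(-\la F,\cG\ra),\\
\beta&:\ho(S^{[N]})\to\ho(M), & Z&\mapsto\tilde c_{2n}(-\la\cG_Z+\cO_\zeta,\cE\ra).
\end{align*}
The last two are induced by the corresponding Chern classes on the products.

Let $F\in M'(K)$. The cycle $\beta\gamma(F)$ is the push-forward along $S^{[N]}$ of
\[
c_{2N}(-\la F,\cG\ra)\cdot\tilde c_{2n}(-\la\cG+\cO_\zeta,\cE\ra).
\]
Proposition \ref{prop wall}, with $Y$ the Brauer--Severi scheme $P_K$, allows us to replace $(S^{[N]},\cG)$ by $(M',\cF)$. By Lemma \ref{lem markman} the first factor then becomes the point $F$. Hence
\[
\beta\gamma(F)=\tilde c_{2n}(-\la F+\cO_\zeta,\cE\ra).
\]
If $F\subset E$ is a $K$-point of $Q$, the right side equals $[E]$, again by Lemma \ref{lem markman}. As $K$ is arbitrary, $\beta\gamma\psi_*=\varphi_*$ on all zero-cycles of $Q_K$. The projection formula now gives $\beta\gamma\alpha=\mathrm{id}$. So $\pi=\gamma\alpha\beta$ is an idempotent of $\ho(S^{[N]})$ with image $\ho(M)$.

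\smallskip
\emph{Step 3: $\pi$ is polynomial.} Let $K=\C(S^{[N]})$ and let $\xi\subset S_K$ be the generic subscheme. By \eqref{eq hecke} and Lemma \ref{lem hecke}(ii), we have $\alpha\beta(\xi)=f(\cF)$, where $f$ is a polynomial in the Chern classes of $\la\cG_\xi,\cF\ra$ and of classes $\la U,\cF\ra$ with $U\in K_0(S)$. Proposition \ref{prop wall} with $Y=S^{[N]}_K$, followed by Lemma \ref{lem markman}, gives
\[
\pi(\xi)=\pr_{Y*}\big(f(\cF)\,c_{2N}(-\la\cF,\cG\ra)\big)=\pr_{Y*}\big(f(\cG)\,c_{2N}(-\la\cG,\cG\ra)\big)=f(\cG).
\]
Since $\Phi$ is an equivalence, $\la U,\cG\ra=\la\Phi^{-1}U,\cI\ra$ and
\[
\la\cG_\xi,\cG\ra=\la\cO_S,\cI\ra-\textstyle\sum_i\la\cO_{x_i},\cI\ra,
\]
where the $x_i$ are the geometric points of $\xi$. By Proposition \ref{prop taut}, $\pi(\xi)$ is an invariant polynomial in the $t_{x_i}$ and the $t_c$. The Galois group acts on the $x_i$ as the full symmetric group, so $\pi$ is polynomial. Finally, $\HH^{2k,0}(M)\neq0$ exactly for $0\leq k\leq n$, and Lemma \ref{lem polynomial} completes the proof.
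\end{proof}

\section{An obstruction for varieties of $K3^{[n]}$-type}

In this section we show that the denominator in Theorem \ref{thm moduli} is optimal.

Let $X$ be a projective hyperk\"ahler variety of $K3^{[n]}$-type, $n\geq2$, with symplectic form $\sigma$ and transcendental lattice $T\subset\HH^2(X,\Z)$. Let $d(X)$ be the order of the cokernel of the map $\HH^2(X,\Z)\to T^\vee$ given by the Beauville--Bogomolov form. We write $\mathrm U$ for the hyperbolic plane.

\begin{thm}\label{thm obstruction}
Assume that $T$ contains $\mathrm U\oplus\mathrm U$ and that $\End_{\mathrm{Hdg}}(T_\Q)=\Q$. Let $p$ be a prime dividing $d(X)$. Then no $\Gamma\in\CH_{2n}(X\times X)\otimes\Z_{(p)}$ satisfies $\Gamma^*\sigma=\sigma$ and $\Gamma^*(\sigma^p)=0$. In particular $X$ has no birational Chow--K\"unneth decomposition with $\Z_{(p)}$-coefficients.
\end{thm}

\begin{proof}
Let $e,f$ and $a,b$ be standard bases of the two hyperbolic planes in $T$. Suppose that $\Gamma$ exists.

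\smallskip
\emph{Step 1: a congruence.} The Lie algebra $\mathfrak{so}(\HH^2(X,\Q))=\bigwedge^2\HH^2(X,\Q)$ acts on $\HH^*(X,\Q)$ by derivations that kill the top degree, and its complexification contains the Weil operator \cite{LL}. By \cite{Za}, the Hodge group of $\HH^2(X,\Q)$ is $\mathrm{SO}(T_\Q)$. Hence $\mathfrak{so}(T_\Q)$ commutes with every algebraic correspondence. The nonzero isotropic vectors of $T_\C$ form a single orbit, so $\Gamma^*e=e$ and $\Gamma^*(e^p)=0$.

Let $\mathsf P$ be the first Steenrod power modulo $p$, or $\mathrm{Sq}^2$ if $p=2$. On $\HH^2$ it is the $p$-th power. If $(g_1,g_2):Z\to X\times X$ is a resolution of a component of $\Gamma$, then Wu's formula reads
\[
\mathsf P(g_{1*}g_2^*e)=g_{1*}g_2^*(e^p)+g_{1*}(s\cdot g_2^*e).
\]
Here $s$ is the sum of the $(p-1)$-th powers of the Chern roots of $g_1^*T_X-T_Z$, which is algebraic. Summing over the components, we find a correspondence $R$ with $(\Gamma^*e)^p\equiv\Gamma^*(e^p)+R^*e$ modulo $p$. So $w=R^*e\in\HH^{2p}(X,\Z_{(p)})$ satisfies
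\begin{equation}\label{eq congruence}
w\equiv e^p\pmod p .
\end{equation}
The class $w$ is killed by every element of $\mathfrak{so}(T_\Q)$ that kills $e$. Grade cohomology by the eigenvalues of $\pm e\wedge f$, so that $e$ has weight $1$ and $f$ has weight $-1$. Then $w$ has weight $1$, whereas $e^p$ has weight $p$.

\smallskip
\emph{Step 2: a marking.} Identify $\HH^*(X,\Z)$ by parallel transport with the cohomology of a Hilbert scheme $S_0^{[n]}$. Then $\HH^2(X,\Z)=\HH^2(S_0,\Z)\oplus\Z\delta$ with $\delta^2=2-2n$. We may assume that $e,f,a,b\in\HH^2(S_0,\Z)$. Indeed, by \cite[Theorem 1.14.2]{Ni} the orthogonal complement of $\mathrm U\oplus\mathrm U$ is unique in its genus, and its isometries surject onto those of its discriminant form. So $\mathrm U\oplus\mathrm U$ is moved into $\HH^2(S_0,\Z)$ by an orientation-preserving isometry acting trivially on the discriminant group. Such an isometry is a monodromy operator \cite{Ma3}.

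Since $p$ divides $d(X)$, some $t\in T\setminus pT$ lies in the radical of $\HH^2(X,\Z)/p$. Hence $p$ divides $2n-2$, and $t=k\delta+pt'$ with $p\nmid k$ and $t'\in\HH^2(S_0,\Z)$. After subtracting multiples of $pe$ and $pf$, we may assume that $t'$ is orthogonal to $e$ and $f$. Then $\nu=a\wedge t\in\mathfrak{so}(T_\Q)$ kills $e$, so $\nu w=0$.

\smallskip
\emph{Step 3: a computation with Nakajima operators.} Let $\mathfrak q_i$ be the Nakajima operators, with $[\mathfrak q_i(\gamma),\mathfrak q_{-i}(\gamma')]=i(\gamma,\gamma')$. We write cohomology classes as polynomials in the creation operators $\mathfrak q_i(\gamma)$, $i>0$. Let $c$ be the class of a point, and put $f_i=\mathfrak q_i(f)$ and $c_i=\mathfrak q_i(c)$. Let $\mathcal N$ be the $\Z_{(p)}$-span of the monomials that have exactly one factor $f_i$, and whose other factors have integral labels orthogonal to $e$ and $f$. The elements of $\mathcal N$ are $p$-integral and have weight $-1$.

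By \cite[\S3.1]{NOY}, the element $a\wedge t'$ acts as the derivation induced by its action on the labels, and $a\wedge\delta$ acts as
\[
-\sum_{j\neq0}\frac1j:\!L_{-j}(1)\,\mathfrak q_j(a)+L_{-j}(a)\,\mathfrak q_j(1)\!:\,,\qquad\text{where }L_m(\gamma)=\frac12\sum_{i+j=m}:\!\mathfrak q_i\mathfrak q_j(\Delta_*\gamma)\!:.
\]
(These formulas are stated there for divisor classes. In cohomology they hold for all classes, by linearity and deformation of $S_0$.) Let $y$ be a polynomial in the $f_i$ and $c_i$. We claim that
\begin{equation}\label{eq nu}
(a\wedge\delta)\big(\mathfrak q_1(b)\,y\big)=D_1y+\sum_{j>0}\frac1j\,\mathfrak q_j(a)\,\mathfrak q_1(b)\,D_{-j}y,
\end{equation}
where $D_m$ is the derivation with $D_mf_i=if_{i+m}$ and $D_mc_i=(i+m)c_{i+m}$, and variables of index $\leq0$ are zero.

Indeed, the terms of $L_m$ with two annihilation operators kill $\mathfrak q_1(b)y$. The terms with one annihilation operator act by $\mathfrak q_i(\gamma')\mapsto-i\,\mathfrak q_{i+m}(\gamma\gamma')$. So the summands $L_{-j}(1)\mathfrak q_j(a)$ give the right side of \eqref{eq nu} with $ic_{i+m}$ in place of $(i+m)c_{i+m}$. Since $\Delta_*a=a\otimes c+c\otimes a$, the summands $L_{-j}(a)\mathfrak q_j(1)$ give
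\[
\sum_{i>0}\Big(c_{i+1}-\mathfrak q_1(b)\sum_{0<j<i}\mathfrak q_j(a)\,c_{i-j}\Big)\frac{\partial y}{\partial c_i},
\]
which is the remaining part.

If $p$ is odd, then $n\geq p+1$. Put $G_m=\sum_{i=1}^{m-1}f_ic_{m-i}$ and $y=G_p\,c_1^{n-1-p}$. We have
\[
D_1G_p=pG_{p+1}-f_pc_1,\qquad D_{-j}G_p=pG_{p-j},\qquad D_1c_1=2c_2,\qquad D_{-j}c_1=0 .
\]
Here $G_{p-j}=0$ for $j\geq p-1$, and $p$ divides $n-1-p$. If $p=2$, put $y=f_1c_1^{n-2}$. Then $D_{-j}y=0$, and $D_1y-f_2c_1^{n-2}\in2\mathcal N$. In both cases \eqref{eq nu} gives
\begin{equation}\label{eq witness}
\nu\big(\mathfrak q_1(b)\,y\big)=-k\,f_pc_1^{n-p}+pz,\qquad z\in\mathcal N .
\end{equation}

\smallskip
\emph{Step 4: the contradiction.} By \eqref{eq congruence} and weights, $\int wz\equiv\int e^pz=0$ modulo $p$. Since $\nu w=0$, the class $w$ pairs to zero with the left side of \eqref{eq witness}. Therefore
\[
\int w\cdot f_pc_1^{n-p}\equiv0\pmod{p^2}.
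\]
The substitution of $f_i$ for the $i$-th power sum takes integral symmetric functions to integral operators \cite[Theorem 3.6]{LQ}. So $x=\frac1p(f_1^p-f_p)\,c_1^{n-p}$ is an integral class. Its first term has weight $-p$ and its second has weight $-1$. It follows that
\[
\int wx=-\frac1p\int w\cdot f_pc_1^{n-p}\equiv0\pmod p,\qquad\int e^px=\frac1p\int e^p\cdot f_1^pc_1^{n-p}=(p-1)!\,.
\]
This contradicts \eqref{eq congruence}.
\end{proof}

\begin{cor}\label{cor sharp}
Let $S$ be a very general polarized $K3$ surface of any degree, and let $v$ be primitive with $v^2\geq2$. Then $M(v)$ has a birational Chow--K\"unneth decomposition with coefficients in $\Lambda\subset\Q$ if and only if $d(v)$ is invertible in $\Lambda$. In particular it has an integral one if and only if it is fine.
\end{cor}

\begin{proof}
We have $\HH^2(M(v),\Z)=v^\perp$ in the Mukai lattice $\tilde\HH$, and $T=T(S)$ satisfies the assumptions of Theorem \ref{thm obstruction}. Since $\tilde\HH$ is unimodular, $\tilde\HH\to T^\vee$ is surjective with kernel the algebraic part $\tilde\HH_{\mathrm{alg}}$. The cokernel of $v^\perp\to T^\vee$ is thus $\tilde\HH/(v^\perp+\tilde\HH_{\mathrm{alg}})\cong\Z/d(v)$. So $d(M(v))=d(v)$, and we apply Theorems \ref{thm moduli} and \ref{thm obstruction}.
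\end{proof}

For a primitive class $h\in\HH^2(X,\Z)$, let $\mathrm{div}(h)$ be the positive generator of $(h,\HH^2(X,\Z))$.

\begin{cor}\label{cor generic}
Let $(X,h)$ be very general in a component of the moduli space of primitively polarized varieties of $K3^{[n]}$-type, $n\geq2$. If $X$ has a birational Chow--K\"unneth decomposition with coefficients in $\Lambda$, then $(2n-2)/\mathrm{div}(h)$ is invertible in $\Lambda$.
\end{cor}

\begin{proof}
The lattice $T=h^\perp$ contains $\mathrm U\oplus\mathrm U$ by Eichler's criterion, and $\End_{\mathrm{Hdg}}(T_\Q)=\Q$. The cokernel of $\HH^2(X,\Z)\to T^\vee$ is the quotient of the discriminant group $\Z/(2n-2)$ by the class of $h/\mathrm{div}(h)$. That class has order $\mathrm{div}(h)$.
\end{proof}

\begin{rmk}
For example, one must invert $2$ on a very general double EPW sextic, where $n=2$ and $\mathrm{div}(h)=1$. One must invert $3$ on a very general Lehn--Lehn--Sorger--van Straten eightfold, where $n=4$ and $\mathrm{div}(h)=2$.
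\end{rmk}

\section{Abelian varieties and cubic threefolds}

In this section we extend Shen's theorem on Jacobians, prove a converse to it at the prime $2$, and prove the converse of his theorem on cubic threefolds. Coefficients are integral.

For an abelian variety $A$, let $\mathfrak j(A)\subset\End(A)$ be the two-sided ideal of endomorphisms that factor through a product of Jacobians. A curve $C\to A\times\hat A$ gives homomorphisms $A\to J(C)\to A$. Up to sign, their composite acts on $\HH_1(A)$ by the $\HH_1(A)\otimes\HH_1(\hat A)$-component of $[C]$. In this way every $1$-cycle on $A\times\hat A$ gives an element of $\mathfrak j(A)$. If this element is the identity on $\HH_1(A,\Z/2)$, then it is an isogeny of odd degree, so $\mathfrak j(A)$ contains an odd integer.

If $\theta$ is a principal polarization and $\dim A=g$, the same applies to $1$-cycles on $A$, and the minimal class $\theta^{g-1}/(g-1)!$ corresponds to the identity. This class is algebraic if and only if $1\in\mathfrak j(A)$ \cite{BGF,Vo2}. For $g\leq5$, twice the minimal class is algebraic, since $A$ is a specialization of Prym varieties. So in that range $2\in\mathfrak j(A)$.

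\begin{lem}\label{lem chern}
Let $Y\to A$ be a morphism from a smooth projective variety. Let $\ell\in\HH^1(Y)\otimes\HH^1(\hat A)$ be the class of the Poincar\'e bundle, let $\Gamma\in\CH_{\dim Y}(Y\times Y)$, and put $y_j=(\Gamma^*\otimes1)(\ell^j/j!)$. There is a class $E\in K_0(Y\times\hat A)$ whose total Chern class lies in $\bigoplus_{i\geq j}\HH^i(Y,\Q)\otimes\HH^j(\hat A,\Q)$ and has part of type $i=j$ equal to
\[
\exp\Big(\sum_{j\geq1}(-1)^{j-1}(j-1)!\,y_j\Big).
\]
\end{lem}

\begin{proof}
Lift $\Gamma$ to $K_0(Y\times Y)$ using structure sheaves, and let $E$ be the image of the Poincar\'e bundle under this kernel. By Grothendieck--Riemann--Roch, $\ch(E)=\sum_{k\geq0}(\Gamma_k^*\otimes1)(\exp\ell)$, where $\Gamma_0=\Gamma$ and $\Gamma_k^*$ raises degrees by $2k$. So $\ch(E)$ lies in the indicated subring, and $\ch_j(E)$ has diagonal part $y_j$. Taking the diagonal part is a ring homomorphism on this subring, and Newton's identities give the result.
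\end{proof}

\begin{thm}\label{thm ab}
Let $A$ be an abelian variety of dimension $g\geq1$.
\begin{enumerate}[(i)]
\item If $A$ is a direct factor of a product of Jacobians, then it has an integral birational Chow--K\"unneth decomposition.
\item If $A$ has an integral birational Chow--K\"unneth decomposition, then multiplication by some odd integer on $A$ factors through a product of Jacobians.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Write $A$ as the image of an idempotent endomorphism $\pi$ of $J=J(C)$, where $C$ is a possibly disconnected curve with a base point on each component. For an effective divisor $D=\sum x_i$ on $C_K$, let $\gamma_k(D)\in\CH_0(J_K)$ be the $k$-th elementary symmetric function of the cycles $[x_i]-[0]$ for the Pontryagin product. It does not change when $D$ moves in its linear system or when base points are added. So it depends only on the point $x\in J(K)$ defined by $D$. The projectors of \cite[Theorem 4.4 and Proposition 3.6]{Sh} are $\varpi^k(x)=\gamma_k(D)$.

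Represent the points $\pi(x_i)$ by effective divisors $D_i$, compatibly with the Galois action. Then $\varpi^j\pi\varpi^k(x)$ is represented by the cycle
\[
\sum_{|I|=k}\ \sum_{I'\subset I}(-1)^{k-|I'|}\,\gamma_j\Big(\sum_{i\in I'}D_i\Big).
\]
Each term of $\gamma_j$ involves at most $j$ of the divisors $D_i$. So for $j<k$ the inner sum vanishes as a cycle, and Lemma \ref{lem triangular} applies.

(ii) Apply Lemma \ref{lem chern} to $Y=A$ and a spreading $\Gamma$ of $\varpi^1$. Then $y_1=\ell$. Since $\Gamma^*$ kills $\HH^{2,0}$, it maps $\HH^2(A,\Z)$ into $\NS(A)$. The Hodge class $y_2$ is therefore of the form $\sum D_i\otimes D_i'$ with $D_i\in\NS(A)$ and $D_i'\in\NS(\hat A)$.

The integral cohomology of a torus has divided powers. So $\exp(2y)\equiv1$ modulo $2$ for every integral class $y$ of positive even degree. Also
\[
\frac{(D\otimes D')^k}{k!}=k!\,\frac{D^k}{k!}\otimes\frac{D'^k}{k!}
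\]
is even for $k\geq2$. Hence the algebraic class $c(E)\prod_i(1+D_i\otimes D_i')$ has diagonal part congruent to $\exp\ell$ modulo $2$. Its component of codimension $2g-1$ is a $1$-cycle, and $\ell^{2g-1}/(2g-1)!$ corresponds to $\pm\mathrm{id}$. So $\mathfrak j(A)$ contains an odd integer.
\end{proof}

\begin{cor}\label{cor ab}
A very general principally polarized abelian variety of dimension at least $4$ has no integral birational Chow--K\"unneth decomposition. A principally polarized abelian variety of dimension at most $5$ has one if and only if its minimal class is algebraic.
\end{cor}

\begin{proof}
Suppose that $A\to J\to A$ is multiplication by an odd integer, and let $A'$ be the identity component of the kernel of $J\to A$. Then $A\times A'\to J$ is an isogeny of odd degree. By \cite[\S1.2]{EGFS}, if $A$ is very general of dimension at least $4$, every isogeny from some $A\times A'$ to a product of Jacobians has even degree. This proves the first statement. The second follows from Theorem \ref{thm ab} and the fact that $2\in\mathfrak j(A)$.
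\end{proof}

\begin{thm}\label{thm cubic}
Let $X$ be a smooth cubic threefold and let $F$ be its Fano surface of lines. Then $F$ has an integral birational Chow--K\"unneth decomposition if and only if $X$ has a Chow-theoretical decomposition of the diagonal. In particular, the Fano surface of a very general cubic threefold has none.
\end{thm}

\begin{proof}
The ``if'' part is \cite[Theorem 8.1]{Sh}. For the converse, let $(J,\theta)$ be the intermediate Jacobian. By \cite{CG} it is the Albanese variety of $F$, and $[F]=\theta^3/3!$. By \cite{Vo1}, $X$ has a Chow-theoretical decomposition of the diagonal if and only if $\theta^4/4!$ is algebraic. This fails for very general $X$ by \cite{EGFS}.

Let $\Gamma$ be a spreading of $\varpi^1_F$. Its action on $\HH^2(F,\Z)$ modulo torsion is given by a Hodge class and has image in $\NS(F)$. That class thus lies in $\NS(F)\otimes\NS(F)$. After subtracting products of curves from $\Gamma$, we may assume that $\Gamma^*=0$ on $\HH^2(F,\Q)$. In Lemma \ref{lem chern} for $F\to J$ we then have $y_1=\ell$ and $y_2=0$. As $F$ is a surface, $c_4(E)$ is purely of type $i=j=4$, so
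\[
c_4(E)=\ell^4/4!+2\ell y_3-6y_4 .
\]
Push this forward to $\hat J=J$. The first term gives the Fourier transform of $\theta^3/3!$, which is $\pm\theta^2/2$. We obtain a cycle $Z\in\CH^2(J)$ of class $\theta^2/2+2x$ with $x$ integral.

Lift $Z$ to a class $E'\in K_0(J)$ using structure sheaves. Then $\ch_1(E')=0$ and $\ch_2(E')=[Z]$. The Chern character is integral on a torus, so
\[
c_4(E')=\frac{[Z]^2}2-6\,\ch_4(E')=3\,\frac{\theta^4}{4!}+2x\,\frac{\theta^2}2+2x^2-6\,\ch_4(E')\equiv\frac{\theta^4}{4!}\pmod 2 .
\]
Hence $\mathfrak j(J)$ contains an odd integer. It also contains $2$. So it contains $1$, and $\theta^4/4!$ is algebraic.
\end{proof}

\begin{rmk}
Shen's decomposition of the Fano surface with $\Z[\frac12]$-coefficients \cite[Theorem 7.4]{Sh} is therefore optimal for a very general cubic threefold.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{Al} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).
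\bibitem{AHH} J. Alper, D. Halpern-Leistner, J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).
\bibitem{AH} M. Atiyah, F. Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology 1 (1962).
\bibitem{BM1} A. Bayer, E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).
\bibitem{BM2} A. Bayer, E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).
\bibitem{BGF} T. Beckmann, O. de Gaay Fortman, \emph{Integral Fourier transforms and the integral Hodge conjecture for one-cycles on abelian varieties}, Compos. Math. 159 (2023).
\bibitem{Br} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).
\bibitem{CKL} H.-L. Chang, Y.-H. Kiem, J. Li, \emph{Torus localization and wall crossing for cosection localized virtual cycles}, Adv. Math. 308 (2017).
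\bibitem{CG} H. Clemens, P. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972).
\bibitem{CTP} J.-L. Colliot-Th\'el\`ene, A. Pirutka, \emph{Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem{EGL} G. Ellingsrud, L. G\"ottsche, M. Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001).
\bibitem{EL} G. Ellingsrud, M. Lehn, \emph{Irreducibility of the punctual quotient scheme of a surface}, Ark. Mat. 37 (1999).
\bibitem{EGFS} P. Engel, O. de Gaay Fortman, S. Schreieder, \emph{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.
\bibitem{KS} B. Kahn, R. Sujatha, \emph{Birational motives, I: pure birational motives}, Ann. K-Theory 1 (2016).
\bibitem{KL} Y.-H. Kiem, J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013).
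\bibitem{LQ} W.-P. Li, Z. Qin, \emph{Integral cohomology of Hilbert schemes of points on surfaces}, Comm. Anal. Geom. 16 (2008).
\bibitem{LL} E. Looijenga, V. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997).
\bibitem{MZ} A. Marian, X. Zhao, \emph{On the group of zero-cycles of holomorphic symplectic varieties}, arXiv:1711.10045.
\bibitem{Ma1} E. Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. 544 (2002).
\bibitem{Ma2} E. Markman, \emph{Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces}, Adv. Math. 208 (2007).
\bibitem{Ma3} E. Markman, \emph{On the monodromy of moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. 17 (2008).
\bibitem{Mo} T. Mochizuki, \emph{Donaldson type invariants for algebraic surfaces}, Lecture Notes in Math. 1972, Springer, 2009.
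\bibitem{Ne} A. Negu\c{t}, \emph{Shuffle algebras associated to surfaces}, Selecta Math. 25 (2019).
\bibitem{NOY} A. Negu\c{t}, G. Oberdieck, Q. Yin, \emph{Motivic decompositions for the Hilbert scheme of points of a K3 surface}, arXiv:1912.09320.
\bibitem{Ni} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).
\bibitem{NTT} H. Nuer, T. Tajakka, S. Tirabassi, \emph{Projectivity of Bridgeland moduli spaces on twisted varieties}, arXiv:2612.35369.
\bibitem{Ob} G. Oberdieck, \emph{Universality of descendent integrals over moduli spaces of stable sheaves on K3 surfaces}, arXiv:2201.03833.
\bibitem{STV} T. Sch\"urg, B. To\"en, G. Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. 702 (2015).
\bibitem{Sh} M. Shen, \emph{Birational Chow--K\"unneth decompositions}, arXiv:1606.04762.
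\bibitem{Th} R. Thomas, \emph{Refined sheaf counting on local K3 surfaces}, arXiv:2403.12741.
\bibitem{Vi} C. Vial, \emph{On the birational motive of hyper-K\"ahler varieties}, arXiv:2010.00099.
\bibitem{Vo1} C. Voisin, \emph{On the universal $\CH_0$ group of cubic hypersurfaces}, J. Eur. Math. Soc. 19 (2017).
\bibitem{Vo2} C. Voisin, \emph{Cycle classes on abelian varieties and the geometry of the Abel--Jacobi map}, arXiv:2212.03046.
\bibitem{Za} Yu. Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. 341 (1983).
\end{thebibliography}

\end{document}
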